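\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\def\cA{{\mathcal A}}\def\cC{{\mathcal C}}\def\cD{{\mathcal D}}\def\cE{{\mathcal E}}
\def\cH{{\mathcal H}}\def\cJ{{\mathcal J}}\def\cL{{\mathcal L}}\def\cM{{\mathcal M}}
\def\cP{{\mathcal P}}\def\cQ{{\mathcal Q}}\def\cZ{{\mathcal Z}}
\def\ep{\varepsilon}\def\d{\partial}\def\ddk{\dot\Delta_k}
\let\wt=\widetilde
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\renewcommand{\div}{{\rm div}\,}

\begin{document}
\title[Strong diffusive limits for a radiative flow]{Strong diffusive limits for a barotropic radiative flow in the whole stability region}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the barotropic Navier-Stokes equations in $\R^n$, $n\geq2$, coupled with the $P1$-approximation of radiative transfer, as the speed of light tends to infinity. Danchin and Ducomet proved uniform bounds and weak convergence for three scalings of the opacities. We prove global existence for small critical data, with a single estimate, for all coefficients that satisfy the strict linear stability condition. In every diffusive limit that stays away from the stability threshold, the density and the velocity converge strongly in the critical solution norm, globally in time, for ill-prepared data. For smoother data we find the exact rate of convergence to the diffusion systems. If $n\geq3$, uniform global existence holds up to and including the threshold, where sound waves are only damped at fourth order.
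\end{abstract}
\maketitle

\section{Introduction}

We consider a viscous barotropic fluid that fills $\R^n$, $n\geq2$, and exchanges momentum with a gray radiation field. Our goal is to justify the diffusive approximations of this model, which go back to the formal analysis of Lowrie, Morel and Hittinger \cite{LMH}, without prescribing how the opacities scale with the speed of light.

In the $P1$-approximation the radiative intensity is an affine function of the direction of the photons. It is thus described by a scalar $j_0$, measured from equilibrium, and a vector $j_1$. The fluid is described by its velocity $u$ and by a function $b$ of the density that vanishes at equilibrium. In dimensionless form, the system studied by Danchin and Ducomet in \cite{DD} is
\begin{equation}\label{eq:rad}
\left\{\begin{array}{l}
\d_tb+u\cdot\nabla b+(1+k_1(b))\div u=0,\\[.7ex]
\d_tu+u\cdot\nabla u-(1+k_2(b))\cA u+(1+k_3(b))\nabla b=\frac{\cL\cM}n(1+k_4(b))j_1,\\[.7ex]
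\ep\d_tj_0+\frac1n\div j_1=\cL(b-j_0),\\[.7ex]
\ep\d_tj_1+\nabla j_0=-\cL\cM j_1,
\end{array}\right.
\end{equation}
with data $(b_0,u_0,j_{0,0},j_{1,0})$. Here $\ep^{-1}$ is the speed of light, $\cL>0$ measures absorption, and $\cM=1+\cL_s$, where $\cL_s\geq0$ is the ratio of scattering to absorption. The functions $k_i$ are smooth on $\R$ and vanish at $0$, and $\cA=\mu\Delta+(\nu-\mu)\nabla\div$ with $\mu,\nu>0$. Rescaling $t$ and $x$ by $\nu$ changes $(\mu,\nu,\cL)$ into $(\mu/\nu,1,\nu\cL)$, so \emph{we take $\nu=1$ throughout}.

For fixed coefficients, small global solutions with critical regularity were constructed in \cite{DD14} under the linear stability condition
\begin{equation}\label{eq:stab}
n\cL>\ep(1+\cM^{-1}).
\end{equation}
See \cite{W,JLN} for decay estimates for $P1$ models, and \cite{DD16} for the low Mach number limit. The work closest to ours is \cite{DD}. It establishes uniform global estimates and weak convergence as $\ep\to0$ in the following three cases:
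\begin{equation}\label{eq:three}
\begin{gathered}
\cL\approx\ep,\quad\liminf n\cL/\ep>1,\quad\cL^2\cL_s\gtrsim1;\\
\cL\to\infty,\quad\ep\cL\cM\approx1;\qquad\qquad
\ep\ll\cL\lesssim\ep^{1/2},\quad\cL^2\cL_s\approx1.
\end{gathered}
\end{equation}
Each case has its own norms. It is also remarked there that a direct estimate of the error gives strong convergence only at the price of a derivative. For heat-conducting or inviscid models, nonrelativistic and diffusive limits have been justified for smooth solutions on bounded time intervals \cite{JLX,JLZ1,JLZ2}. We know of no later improvement of \cite{DD} for System \eqref{eq:rad}.

We obtain the following results.
\begin{itemize}
\item Theorem \ref{th:exist} gives global existence and one uniform estimate for \emph{all} coefficients satisfying \eqref{eq:stab}. The admissible size of the data is proportional to the relative margin in \eqref{eq:stab}, and $j_{1,0}$ may be of order $\ep^{-1}$.
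\item Theorem \ref{th:conv} gives strong convergence on the whole time axis, \emph{with no loss of derivative}, whenever that margin stays bounded from below. The data have only critical regularity and need not be well prepared.
\item Theorem \ref{th:rate} gives the rate of convergence for smoother data, together with a matching lower bound.
\item Theorem \ref{th:threshold} removes the margin if $n\geq3$ and the data are also small in a space that contains $L^1$. It covers equality in \eqref{eq:stab}, beyond which the equilibrium is linearly unstable. In this setting we prove strong convergence on bounded time intervals.
\end{itemize}
Unlike \cite{DD}, we do not discuss periodic boundary conditions.

\section{Formal asymptotics}

The different regimes become easy to compare in terms of the force $q:=\cL\cM j_1$ and the parameters
$$
p=(\tau_0,\tau_1,\sigma):=\Bigl(\frac\ep\cL,\ \frac\ep{\cL\cM},\ \frac1{n\cL^2\cM}\Bigr),\qquad\tau:=\tau_0+\tau_1.
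$$
The last two equations of \eqref{eq:rad} then read
\begin{equation}\label{eq:jq}
\tau_0\d_tj_0+j_0+\sigma\,\div q=b,\qquad\tau_1\d_tq+q+\nabla j_0=0,
\end{equation}
and \eqref{eq:stab} means that $\tau<n$. For $\theta\in[0,1]$ we introduce the compact set
$$
\Pi_\theta:=\bigl\{p\ :\ 0\leq\tau_1\leq\tau_0,\quad\tau\leq n(1-\theta),\quad0\leq\sigma\leq\infty\bigr\}.
$$

\subsection{The limit systems}
Since $\tau_1^2\leq\tau_0\tau_1=n\ep^2\sigma$, any limit point $p^*\in\Pi_0$ of $p$ as $\ep\to0$ satisfies $\sigma^*=\infty$ or $\tau_1^*=0$. If $\sigma^*=\infty$, one expects $q=0$. Otherwise one expects
\begin{equation}\label{eq:lim}
q=-\nabla j_0,\qquad\tau_0^*\d_tj_0+j_0-\sigma^*\Delta j_0=b.
\end{equation}
Coupled with the fluid equations, these relations give the five systems listed in \cite{DD}:
\begin{enumerate}
\item no radiative force, if $\sigma^*=\infty$;
\item equilibrium diffusion ($j_0=b$), if $\tau_0^*=\sigma^*=0$;
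\item the Poisson regime, if $\tau_0^*=0$ and $0<\sigma^*<\infty$;
\item non-equilibrium diffusion, if $\tau_0^*>0$ and $0<\sigma^*<\infty$;
\item degenerate non-equilibrium diffusion, if $\tau_0^*>0$ and $\sigma^*=0$.
\end{enumerate}
The conditions \eqref{eq:three} leave out, for example, all of (1), the regime (2) with bounded $\cL$, and the regime (3) with $\cL\gg\ep^{1/2}$. The latter contains the plain nonrelativistic limit, in which $\cL$ and $\cL_s$ are fixed.

\subsection{Elimination of the radiative unknowns}
Let $\wt z(s)$ be the Laplace transform of $z$ in time, and let $\rho=|\xi|$ be the size of the space frequency. We set
$$
a:=1+\sigma\rho^2,\qquad H_p:=\frac1{\tau_0\tau_1s^2+\tau s+a}\qquad(H_p:=0\ \hbox{ if }\sigma=\infty).
$$
Let $\cH_p$ be the causal operator with symbol $H_p$. Denote by $\cP$ and $\cQ$ the projectors on divergence-free and potential vector fields. Solving \eqref{eq:jq} gives $q=F-\nabla\cH_pb$, with
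\begin{gather}
\label{eq:F}\wt F=-\tau_0H_p\nabla j_{0,0}+\ep(1+\tau_0s)H_p\cQ j_{1,0}+\ep(1+\tau_1s)^{-1}\cP j_{1,0},\\
\label{eq:j0}\wt j_0=(1+\tau_1s)H_p(\wt b+\tau_0j_{0,0})-\ep\sigma H_p\,\div j_{1,0}.
\end{gather}
So \eqref{eq:rad} is equivalent to the following system for $U=(b,u)$, in which $F$ depends only on the data:
$$
\left\{\begin{array}{l}
\d_tb+u\cdot\nabla b+(1+k_1(b))\div u=0,\\[.7ex]
\d_tu+u\cdot\nabla u-(1+k_2(b))\cA u+(1+k_3(b))\nabla b=\frac{1+k_4(b)}n(F-\nabla\cH_pb).
\end{array}\right.\leqno(S_p)
$$
The five limit systems are exactly the systems $(S_{p^*})$. Their force $F^*$ is given by \eqref{eq:F} with $p=p^*$ and $\ep=0$.

\subsection{The stability threshold}
The dispersion relation of the linearized system is $s^2+\rho^2(s+1+H_p/n)=0$. If $\sigma<\infty$, the implicit function theorem applied to $s/\rho$ gives two roots
$$
s=\pm i\sqrt{1+1/n}\,\rho-\tfrac12(1-\tau/n)\rho^2+O(\rho^3).
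$$
There are thus growing modes if $\tau>n$, and $\Pi_0$ is the largest range in which linear stability can hold.

\medbreak
The paper is organized as follows. Section \ref{s:frame} introduces the function spaces and outlines the method. Section \ref{s:lin} treats the linearized system. Section \ref{s:stable} proves existence, convergence and rates on $\Pi_\theta$ for $\theta>0$, and Section \ref{s:thr} deals with $\Pi_0$. The appendix contains the bounds on the kernel of $\cH_p$.

\section{Functional framework and outline of the method}\label{s:frame}

We use the homogeneous Littlewood-Paley operators $\ddk$ and $\dot S_k$, the Besov spaces, and the Chemin-Lerner spaces $\wt L^m_T(\dot B^\alpha_{2,\ell})$ of \cite[Chap.~2]{BCD}. In the latter, the time norm is taken before summing over $k$. We write $\|\cdot\|$ for the $L^2$ norm, $z_k:=\ddk z$, and
$$r:=\frac n2-1.$$
A \emph{weight} is a sequence $(\omega_k)_{k\in\Z}$ such that $\omega_k\geq1$ and $2^{-1/2}\omega_k\leq\omega_{k+1}\leq4\omega_k$. We set
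$$\|z\|_{\alpha,\omega}:=\sum_k\omega_k2^{k\alpha}\|z_k\|.$$
The index $\omega$ is dropped if $\omega\equiv1$, so that $\|\cdot\|_\alpha$ is the norm of $\dot B^\alpha:=\dot B^\alpha_{2,1}$. For $U=(b,u)$, let
$$
X_k:=(1+2^k)\|b_k\|+\|u_k\|,\qquad D_k:=\min(2^k,2^{2k})\|b_k\|+2^{2k}\|u_k\|,
$$
and let $E_k(U):=\sup_{[0,T)}X_k+\theta\int_0^TD_k\,dt$. The norms of the data and of the solution are
$$
\|U\|_{X_\omega}:=\sum_k\omega_k2^{kr}X_k,\qquad\|U\|_{E_\omega(T)}:=\sum_k\omega_k2^{kr}E_k(U).
$$
We omit $T$ if $T=\infty$. Thus $X=(\dot B^{\frac n2-1}\cap\dot B^{\frac n2})\times\dot B^{\frac n2-1}$. The space $E(T)$ consists of the continuous $X$-valued functions with finite norm. It is the same for all $\theta\in(0,1]$, and is the usual critical space for the barotropic Navier-Stokes equations \cite{D00}. As $2^{2k}\|U_k\|^2\lesssim X_kD_k$, we have
\begin{equation}\label{eq:L2}
2^k\|U_k\|_{L^2_T(L^2)}\lesssim\theta^{-1/2}E_k(U).
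\end{equation}
Unless otherwise stated, constants depend only on $n$, $\mu$ and the functions $k_i$.

\begin{Lemma}\label{l:prod}
Set $\{z,z'\}_\alpha:=\|z\|_{r+1}\|z'\|_{\alpha,\omega}+\|z\|_{r+1,\omega}\|z'\|_\alpha$. Let $0\leq\alpha\leq r+1$, and let $K$ be smooth with $K(0)=0$. Then, uniformly in $\omega$,
\begin{gather*}
\|zz'\|_{\alpha,\omega}\lesssim\{z,z'\}_\alpha,\qquad
\|K(z)\|_{r+1,\omega}\leq C(K,\|z\|_{L^\infty})\|z\|_{r+1,\omega},\\
\sum_k\omega_k2^{k(r+1)}\|\ddk(v\cdot\nabla z)-\dot S_{k-1}v\cdot\nabla z_k\|\lesssim\{z,v\}_{r+2}.
\end{gather*}
\end{Lemma}
\begin{proof}
Bony's decomposition, Meyer's linearization of $K(z)$ and the first order commutator estimate (see \cite[Chap.~2]{BCD}) bound the three $k$-th terms, up to a constant, by
\begin{gather*}
\|z\|_{r+1}\sum_{l\geq k-4}2^{(k-l)\frac n2}\|z'_l\|+\|z'\|_\alpha\sum_{|l-k|\leq4}2^{l(r+1-\alpha)}\|z_l\|,\\
\sum_l\min(1,2^{(n+3)(l-k)})\|z_l\|,\qquad
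\|\nabla v\|_{L^\infty}\!\sum_{|l-k|\leq4}\!\|z_l\|+\|z\|_{L^\infty}\!\sum_{l\geq k-4}\!2^l\|v_l\|.
\end{gather*}
We sum over $k$, using $\dot B^{r+1}\hookrightarrow L^\infty$, $\omega_k\leq2^{(l-k)/2}\omega_l$ for $l\geq k$, and $\omega_k\leq4^{k-l}\omega_l$ for $l\leq k$.
\end{proof}

We shall also use the classical product laws (see \cite{BCD,D05})
\begin{equation}\label{eq:endpoint}
\dot B^{r+1}\times\dot B^\alpha_{2,\infty}\to\dot B^\alpha_{2,\infty}\quad(-\tfrac n2\leq\alpha<\tfrac n2),\qquad
\dot B^r\times\dot B^r_{2,\infty}\to\dot B^{r-1}_{2,\infty}.
\end{equation}
These laws and the composition estimate also hold in Chemin-Lerner spaces, with H\"older's rule for the time exponents.

The proofs have three steps.
\begin{itemize}
\item Step 1. At bounded frequencies, one explicit Lyapunov function works on all of $\Pi_0$. At high frequencies, $\cH_p/n$ has norm at most $1/2$, so the radiative force is dominated by the pressure. No distinction between regimes is needed.
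\item Step 2. An estimate with loss of one derivative gives the convergence of each dyadic block on bounded time intervals.
\item Step 3. Extreme frequencies and large times contribute uniformly little to the norm of $E$, which yields convergence in $E$.
\end{itemize}
The weights used in Step 3 are a form of Tao's frequency envelopes \cite{T}. Guo, Yang and Zhang \cite{GYZ} used this device to prove continuous dependence on the data for the compressible Navier-Stokes equations.

\section{Uniform estimates for the linearized system}\label{s:lin}

\subsection{The radiative part}
Suppose that $A(s,\xi)$ is the Laplace transform of a measure $\kappa_\xi$ on $\R_+$. Let $[A]_k$ be the infimum of the masses of the positive measures that dominate $|\kappa_\xi|$ for all $\xi$ in the $k$-th dyadic annulus. Then $[AA']_k\leq[A]_k[A']_k$. By Plancherel's and Young's inequalities, the operator with symbol $A$ has norm at most $[A]_k$ on $k$-th blocks in $L^m_T(L^2)$, for $1\leq m\leq\infty$. The following lemma is proved in the appendix.

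\begin{Lemma}\label{l:kernel}
Let $p\in\Pi_0$ and $a_k:=1+\sigma2^{2k}$. The kernel of $H_p$ is dominated by a probability measure on $\R_+$ that has mean $\tau$ and does not depend on $\xi$. Moreover,
$$
[H_p]_k\lesssim\frac1{a_k}+\sqrt{\frac{\tau_1}{\tau_0a_k}},\qquad[\tau_0sH_p]_k\lesssim1,
$$
where the square root is absent if $\tau_1=0$.
\end{Lemma}

In particular we have, with constant exactly $1$,
\begin{equation}\label{eq:contr}
\|\cH_pz_k\|_{L^m_T(L^2)}\leq\|z_k\|_{L^m_T(L^2)}.
\end{equation}
Next, set
$$Z:=\tau_0\nabla(1-\sigma\Delta)^{-1}j_{0,0}\qquad(Z:=0\ \hbox{ if }\sigma=\infty).$$
Since $\tau_02^k\sqrt{\tau_1/(\tau_0a_k)}\leq\sqrt n\,\ep$, the force \eqref{eq:F} satisfies
\begin{equation}\label{eq:Fbound}
\|F_k\|_{L^1(L^2)}\lesssim\|Z_k\|+\ep\|\ddk(j_{0,0},j_{1,0})\|.
\end{equation}

Finally, let $p,p^*\in\Pi_0$ with $\tau_1^*=0$ and $\sigma,\sigma^*<\infty$. We have
\begin{equation}\label{eq:res}
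H_{p^*}-H_p=H_pH_{p^*}\bigl(\tau_0\tau_1s^2+(\tau-\tau_0^*)s+(\sigma-\sigma^*)\rho^2\bigr)=sAH_{p^*}+B,
\end{equation}
where $A:=\bigl(\tau_1(1+\tau_0s)+\tau_0-\tau_0^*\bigr)H_p$ and $B:=(\sigma-\sigma^*)\rho^2H_pH_{p^*}$. By Lemma \ref{l:kernel}, $[A]_k+2^{-2k}[B]_k\lesssim|p-p^*|$. As $s\wt z=z(0)+\wt{\d_tz}$, it follows that
\begin{equation}\label{eq:dH}
\|(\cH_p-\cH_{p^*})z_k\|_{L^1_T(L^2)}\lesssim|p-p^*|\bigl(\|z_k(0)\|+\|(\d_tz_k,2^{2k}z_k)\|_{L^1_T(L^2)}\bigr).
\end{equation}
We also have $\tau_0H_p-\tau_0^*H_{p^*}=(\tau_0-\tau_0^*)H_p-A\,\tau_0^*sH_{p^*}-\tau_0^*B$. Hence, if $F$ and $F^*$ come from the same $j_{0,0}$,
\begin{equation}\label{eq:dF}
\|F_k-F^*_k\|_{L^1(L^2)}\lesssim|p-p^*|(2^k+2^{3k})\|\ddk j_{0,0}\|+\ep\|\ddk j_{1,0}\|.
\end{equation}

\subsection{Low and middle frequencies}
Let $\Lambda:=(-\Delta)^{1/2}$ and $d:=\Lambda^{-1}\div u$. In Fourier variables (we omit the hats), the potential part of the linearized system is
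\begin{equation}\label{eq:ode}
b'+\rho d=0,\qquad d'+\rho^2d-\rho b-\frac\rho n\,y=0,\qquad y=\cH_pb.
\end{equation}

\begin{Lemma}\label{l:low}
Let $R>0$. There are $c,C>0$, depending only on $n$ and $R$, such that for all $\theta\in[0,1]$, $p\in\Pi_\theta$ and $0<\rho\leq R$, the solutions of \eqref{eq:ode} satisfy
$$|(b,d)(t)|\leq Ce^{-c\rho^2(\theta+\rho^2)t}|(b,d)(0)|.$$
\end{Lemma}
\begin{proof}
We may take real data and $\theta=1-\tau/n$. It suffices to treat the case $\tau_1>0$, $\sigma<\infty$. Indeed, any $p\in\Pi_0$ is a limit of such parameters. The corresponding solutions are bounded and their Laplace transforms converge for $s>0$, so they converge weakly~$*$ and the bound is preserved.

\emph{1. An energy inequality.} The function $j:=y+\tau_1y'$ satisfies $\tau_0j'+j+(a-1)y=b$, and $y(0)=j(0)=0$. Put
$$J:=j-b/a,\qquad Y:=y-b/a,\qquad w:=\rho d/a.$$
Then
\begin{gather*}
\tau_0J'=-J-(a-1)Y+\tau_0w,\qquad\tau_1Y'=J-Y+\tau_1w,\\
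d'+\rho^2d-\Bigl(1+\frac1{na}\Bigr)\rho b=\frac\rho nY.
\end{gather*}
The function $S:=J^2+\tau_1\bigl(\frac{a-1}{\tau_0}+\frac1\tau\bigr)Y^2$ satisfies $J^2\leq S\leq J^2+aY^2$ and
$$
S'=\frac2{\tau_0}J(\tau_0w-J)+\frac{2(a-1)}{\tau_0}Y(\tau_1w-Y)+\frac2\tau Y(J+\tau_1w-Y).
$$
We insert the three relations
\begin{align*}
2J(\tau_0w-J)&=-J^2-(J-\tau_0w)^2+\tau_0^2w^2,\\
2Y(\tau_1w-Y)&\leq-Y^2+\tau_1^2w^2,\\
2Y(J+\tau_1w-Y)&\leq-Y^2+(J+\tau_1w)^2\leq-Y^2+\tau\bigl(J^2/\tau_0+\tau_1w^2\bigr).
\end{align*}
As $\tau_1\leq\tau_0\leq\tau$, this gives
$$S'\leq-\frac1{\tau_0}(J-\tau_0w)^2-\frac a\tau Y^2+a\tau w^2.$$
The derivative of $(1+\frac1{na})b^2+d^2$ equals $-2\rho^2d^2+\frac2nawY$. Therefore $\cE:=(1+\frac1{na})b^2+d^2+S/n$ satisfies $\cE'+\cD\leq0$, with
$$
\cD:=2\gamma\rho^2d^2+\frac{(J-\tau_0w)^2}{n\tau_0}+\frac{a(Y-\tau w)^2}{n\tau},\qquad
\gamma:=1-\frac\tau{na}\geq\max\Bigl(\theta,1-\frac1a\Bigr).
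$$
Note that $\cE(0)\lesssim|(b,d)(0)|^2$. Let $Q:=\rho^2d^2+J^2+aY^2$. Since $\tau\leq n$, we have
\begin{equation}\label{eq:Q}
S\leq Q\lesssim\cD+\rho^2d^2,\qquad\hbox{hence}\qquad\gamma Q\lesssim\cD.
\end{equation}

\emph{2. Second order damping.} As usual for hyperbolic-parabolic systems \cite{K}, we add a cross term. We have
\begin{equation}\label{eq:cross}
(-\rho bd)'=\rho^2d^2+\rho^3bd-\Bigl(1+\frac1{na}\Bigr)\rho^2b^2-\frac{\rho^2}nbY\leq-\frac12\rho^2b^2+CQ.
\end{equation}
For small $c_1>0$, the function $\cE_1:=\cE-c_1\gamma\rho bd$ is equivalent to $\cE$, and
$$\cE_1'\leq-c\gamma(Q+\rho^2b^2)\leq-c'\gamma\rho^2\cE_1.$$
This gives decay at the rate $c\gamma\rho^2\geq c\theta\rho^2$. It proves the lemma if $\gamma\geq1/2$.

\emph{3. Fourth order damping.} Suppose that $\gamma<1/2$. Then $a<2$, $\tau_0>n/4$ and $a-1\leq2\gamma$. The equation for $J$ and \eqref{eq:Q} give $(J')^2\lesssim\cD$. Hence
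$$
\rho^2(Jb)'=\rho^2J'b-\rho^3d(J-\tau_0w)-\frac{\tau_0}a\rho^4d^2\leq C\rho^2|b|\sqrt\cD+C\cD-\frac18\rho^4d^2.
$$
Together with \eqref{eq:Q} and \eqref{eq:cross}, this shows that for small $c_2>0$,
$$\rho^2(Jb-c_2\rho bd)'\leq C\cD-c\rho^4(b^2+d^2).$$
For small $c_3>0$, the function $\cE_2:=\cE+c_3\rho^2(Jb-c_2\rho bd)$ is equivalent to $\cE$. By \eqref{eq:Q},
$$\cE_2'\leq-\tfrac12\cD-c\rho^4(b^2+d^2)\leq-c'\rho^4\cE_2.$$
We thus have decay at both rates $c\theta\rho^2$ and $c\rho^4$, which proves the lemma.
\end{proof}

\subsection{High frequencies and convection}
The convection term in the first equation cannot be treated as a source at high frequencies. We therefore consider
\begin{equation}\label{eq:L}
\d_tb+v\cdot\nabla b+\div u=f,\qquad\d_tu-\cA u+\nabla b+\tfrac1n\nabla\cH_pb=g.
\end{equation}
For an integer $\bar k\geq0$, set $N_k:=(1+2^k)\|f_k\|+\|g_k\|+\Gamma_k$, where $\Gamma_k:=\|\ddk(v\cdot\nabla b)\|$ if $k\leq\bar k$, and
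$$
\Gamma_k:=2^k\bigl(\|\ddk(v\cdot\nabla b)-\dot S_{k-1}v\cdot\nabla b_k\|+\|\nabla v\|_{L^\infty}\|b_k\|+\|v\|_{L^\infty}\|u_k\|\bigr)\quad\hbox{if }k>\bar k.
$$
By Lemma \ref{l:prod},
\begin{equation}\label{eq:Gamma}
\sum_k\omega_k2^{kr}\Gamma_k\lesssim\{v,U\}_{r+1}+\{b,v\}_{r+2}.
\end{equation}

\begin{Proposition}\label{p:lin}
There is $\bar k=\bar k(n,\mu)$ such that for all $\theta\in[0,1]$, $p\in\Pi_\theta$ and $k\in\Z$, the solutions of \eqref{eq:L} satisfy
$$E_k(U)\lesssim X_k(0)+\int_0^TN_k\,dt.$$
The right-hand side also bounds $\int_0^TD_k\,dt$ if $k>\bar k$, and $2^{2k}\|U_k\|_{L^2_T(L^2)}$ if $k\leq\bar k$.
\end{Proposition}
\begin{proof}
Let $y:=\cH_pb$ and $\zeta:=b-\Lambda^{-1}d$. The latter is the combination behind the effective velocity of \cite{Ha}. It satisfies
$$\d_t\zeta+v\cdot\nabla b+b+\tfrac1ny=f-\Lambda^{-2}\div g.$$
We apply $\ddk$ and take the scalar product with $\zeta_k$. In the term $\dot S_{k-1}v\cdot\nabla b_k$ we write $b_k=\zeta_k+\Lambda^{-1}d_k$ and integrate the first part by parts. We also perform the energy estimate for $u_k$. For $k>\bar k$, this gives
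\begin{align*}
\frac d{dt}2^k\|\zeta_k\|+2^k\|b_k\|&\leq\frac1n2^k\|y_k\|+C\|u_k\|+CN_k,\\
\frac d{dt}\|u_k\|+c2^{2k}\|u_k\|&\leq C_02^k(\|b_k\|+\|y_k\|)+N_k,
\end{align*}
with constants independent of $\bar k$. The function $W_k:=2^k\|\zeta_k\|+\|u_k\|/(8C_0)$ is equivalent to $X_k$. Since $n\geq2$, for large enough $\bar k$ we get
$$W_k'+\tfrac782^k\|b_k\|+c2^{2k}\|u_k\|\leq\tfrac582^k\|y_k\|+CN_k.$$
After time integration, the term with $y_k$ is absorbed thanks to \eqref{eq:contr}.

For $k\leq\bar k$, we move $v\cdot\nabla b$ to the right-hand side. The field $\cP u$ solves a heat equation. For $(b,d)$ we use Lemma \ref{l:low} with $R=2^{\bar k+2}$ and Duhamel's formula, which holds because $\cH_p$ is a convolution in time. The three bounds then follow from Young's inequality.
\end{proof}

\section{The strictly stable regimes}\label{s:stable}

In this section we solve $(S_p)$ for $p\in\Pi_\theta$, $\theta>0$, which covers \eqref{eq:rad} and its limits at once. We then prove convergence and determine its rate.

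\subsection{Stability on bounded time intervals}
Let $U$ and $U'$ solve $(S_p)$ and $(S_{p'})$ with forces $F$ and $F'$. Set $\delta U:=U-U'$, $\delta k_i:=k_i(b)-k_i(b')$, $q':=F'-\nabla\cH_{p'}b'$ and
$$G:=F-F'-\nabla(\cH_p-\cH_{p'})b'.$$
Then $\delta U$ solves \eqref{eq:L} with $v=u$ and the sources
\begin{equation}\label{eq:diff}
\begin{aligned}
\delta f={}&-\delta u\cdot\nabla b'-k_1(b)\div\delta u-\delta k_1\,\div u',\\
\delta g={}&-u\cdot\nabla\delta u+k_2(b)\cA\delta u-\delta u\cdot\nabla u'+\tfrac1n(1+k_4(b))G\\
&+\delta k_2\,\cA u'-\delta k_3\nabla b'+\tfrac1n\delta k_4\,q'-k_3(b)\nabla\delta b-\tfrac1nk_4(b)\nabla\cH_p\delta b.
\end{aligned}
\end{equation}
Each $\delta k_i$ is the product of $\delta b$ with the sum of a constant and a function in $\dot B^{r+1}$.

The next lemma adapts the uniqueness argument of \cite{D05}. In it, the norm of $E(T)$ is taken with $\theta=1$.

\begin{Lemma}\label{l:stab}
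There is $c_0>0$ with the following property. Let $T<\infty$ and $p,p'\in\Pi_0$. Assume that $\|U\|_{E(T)}+\|U'\|_{E(T)}+\|F'\|_{L^1_T(\dot B^r)}\leq M$ and
$$\|b\|_{\wt L^\infty_T(\dot B^{r+1})}+\|u\|_{\wt L^2_T(\dot B^{r+1})}\leq c_0.$$
Let $e:=\|\delta U(0)\|_r+\|G\|_{L^1_T(\dot B^r)}$. Then $\|\delta U_k\|_{L^\infty_T(L^2)}\leq\Omega(e)$, where $\Omega$ depends only on $k,T,M$, and $\Omega(e)\to\Omega(0)=0$ as $e\to0$.
\end{Lemma}
\begin{proof}
We write $C'$ for constants that depend on $T$ and $M$. Split $\delta u=\bar w+w$, where
$$\d_t\bar w-\cA\bar w=\tfrac1n(1+k_4(b))G,\qquad\bar w(0)=\delta u(0).$$
The norm of $\bar w$ in $L^\infty_T(\dot B^r)\cap L^1_T(\dot B^{r+2})$ is at most $C'e$. Set
$$
\beta(t):=\|\delta b\|_{L^\infty_t(\dot B^r_{2,\infty})},\qquad
V(t):=\|w\|_{L^\infty_t(\dot B^{r-1}_{2,\infty})}+\|w\|_{\wt L^1_t(\dot B^{r+1}_{2,\infty})}.
$$
Since $\nabla u$ and $\nabla u'$ lie in $L^1_T(\dot B^{r+1})$, the transport estimate in $\dot B^r_{2,\infty}$ (see \cite[Chap.~3]{BCD}) and Gronwall's lemma give
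$$\beta(t)\leq C'\bigl(e+\|w\|_{L^1_t(\dot B^{r+1})}\bigr).$$

The heat estimate bounds $V(t)$ by the norm of $\d_tw-\cA w$ in $\wt L^1_t(\dot B^{r-1}_{2,\infty})$, which is finite by \eqref{eq:endpoint}. Let $\psi:=1+\|(\nabla^2u',\nabla b',q')\|_r$, so that $\|\psi\|_{L^1(0,T)}\leq C'$. By \eqref{eq:endpoint}, the terms of $\d_tw-\cA w$ contribute as follows:
\begin{itemize}
\item $u\cdot\nabla w$ and $k_2(b)\cA w$ give $Cc_0V(t)$, which we absorb;
\item $w\cdot\nabla u'$ gives $C\int_0^t\psi V$;
\item the same three terms with $\bar w$ in place of $w$ give $C'e$, by the second law;
\item all the other terms contain $\delta b$, and give $C'\int_0^t\psi\beta$.
\end{itemize}
We may assume that $e\leq1$, so that $\|w\|_{L^1_T(\dot B^{r+2})}\leq C'$. Separating the frequencies $k\leq0$, $0<k\leq K$ and $k>K$, we get
$$\|w\|_{L^1_t(\dot B^{r+1})}\leq C(T+K)V(t)+C'2^{-K}.$$
Optimizing in $K$ leads to
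$$V(t)\leq C'e+C'\int_0^t\psi\,V\log(2+1/V)\,dt'.$$
Osgood's lemma concludes the proof.
\end{proof}

\subsection{A global existence result}
We set $I_\omega:=\|U_0\|_{X_\omega}+\int_0^\infty\|F\|_{r,\omega}\,dt$, where $U_0=(b_0,u_0)$.

\begin{Theorem}\label{th:exist}
There exist $\eta,C>0$, depending only on $n$, $\mu$ and the $k_i$, such that the following holds for all $\theta\in(0,1]$ and $p\in\Pi_\theta$. Consider System \eqref{eq:rad}, or one of the limit systems (in which case $\ep=0$). Let the data $U_0\in X$ and $j_{0,0},j_{1,0}\in\dot B^r$ satisfy
\begin{equation}\label{eq:small}
\mathcal I:=\|U_0\|_X+\|Z\|_r+\ep\|(j_{0,0},j_{1,0})\|_r\leq\eta\theta.
\end{equation}
Then there is a unique global solution with $U\in E$. It satisfies $\|U\|_E\leq C\mathcal I$ and, for every weight $\omega$,
\begin{equation}\label{eq:unif}
\|U\|_{E_\omega}\leq CI_\omega.
\end{equation}
For System \eqref{eq:rad}, we also have $\|(j_0,j_1)\|_{\wt L^\infty(\dot B^r)}\leq C\bigl(\mathcal I+\|(j_{0,0},j_{1,0})\|_r\bigr)$.
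\end{Theorem}

\begin{Remark}\label{r:Z}
The symbol that defines $Z$ is bounded by $\tau_0\min(\rho,(\sigma\rho)^{-1})$, hence by $\tau_0/\sqrt\sigma=\ep\sqrt{n\cM}$. So $\mathcal I$ is controlled by the data norm used in \cite{DD} in each of the cases \eqref{eq:three}.
\end{Remark}

\begin{proof}
By \eqref{eq:Fbound}, we have $I\lesssim\mathcal I$. System $(S_p)$ is \eqref{eq:L} with $v=u$, $f=-k_1(b)\div u$ and
\begin{equation}\label{eq:g}
g=-u\cdot\nabla u+k_2(b)\cA u-k_3(b)\nabla b-\tfrac1nk_4(b)\nabla y+\tfrac1n(1+k_4(b))F,
\end{equation}
where $y=\cH_pb$. As long as $\|b\|_{r+1}\leq1$, Lemma \ref{l:prod} and \eqref{eq:Gamma} give, at each time,
\begin{equation}\label{eq:N}
\sum_k\omega_k2^{kr}N_k\lesssim\|F\|_{r,\omega}+\{b,F\}_r+\{U,(U,y)\}_{r+1}+\{b,u\}_{r+2}.
\end{equation}
We integrate in time and use \eqref{eq:L2}, \eqref{eq:contr} and Proposition \ref{p:lin}. This yields
\begin{equation}\label{eq:boot}
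\|U\|_{E_\omega(T)}\leq CI_\omega+C\bigl(I+\theta^{-1}\|U\|_{E(T)}\bigr)\|U\|_{E_\omega(T)}.
\end{equation}

To construct the solution, let $\cJ_N$ be the orthogonal projector on the frequencies $N^{-1}\leq|\xi|\leq N$. Apply it to the data, to $F$ and to all the nonlinear terms. By \eqref{eq:contr}, Picard's method gives a solution $U^N$ with values in $\cJ_NL^2$, which exists as long as it stays bounded. Inequality \eqref{eq:boot} holds for $U^N$, because $\cJ_N$ commutes with Fourier multipliers and drops out of the scalar products. All the norms of $U^N$ are finite and continuous in $T$. If $\eta$ is small, a bootstrap with $\omega\equiv1$ shows that $U^N$ is global and that $\|U^N\|_E\leq CI$. Then \eqref{eq:boot} gives \eqref{eq:unif} for $U^N$.

Recall that $\dot B^r\hookrightarrow L^n\hookrightarrow L^2_{loc}$. On bounded time intervals, $b^N$ is bounded in $L^\infty(H^1_{loc})$ and $\d_tb^N$ in $L^2(L^n)$, while $u^N$ is bounded in $L^2(H^1_{loc})$ and $\d_tu^N$ in $L^1(L^n)$. By the Aubin-Lions-Simon lemma, along a subsequence, $b^N$ converges in $\cC([0,T];L^2_{loc})$ and $u^N$ in $L^2(0,T;L^2_{loc})$ for all finite $T$. Since $b^N$ is uniformly bounded and $\nabla^2u^N$ is bounded in $L^1(L^n)$, we can pass to the limit in every term. Fatou's lemma gives \eqref{eq:unif}. Each block of $U$ is continuous in time, hence so is $U$ with values in $X$.

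Uniqueness follows from Lemma \ref{l:stab} with $e=0$, which requires only one of the two solutions to be small. Finally, since $\cM\geq1$, the energy estimate for the radiative equations shows that $R_k:=\|\ddk(\sqrt n\,j_0,j_1)\|$ satisfies $\tau_0R_k'+R_k\leq\sqrt n\,\|b_k\|$. This gives the last assertion.
\end{proof}

\subsection{Strong convergence}
We now consider a sequence $\ep\to0$, with coefficients and data such that
\begin{equation}\label{eq:data}
\begin{gathered}
p^\ep\to p^*,\qquad U_0^\ep\to U_0\ \hbox{ in }X,\\
(j^\ep_{0,0},\,Z^\ep,\,\ep j^\ep_{1,0})\to(j_{0,0},\,Z^*,\,0)\ \hbox{ in }\dot B^r.
\end{gathered}
\end{equation}
Here $Z^*$ is built from $p^*$ and $j_{0,0}$. The first condition always holds along a subsequence, as $\Pi_\theta$ is compact. By Remark \ref{r:Z}, the condition on $Z^\ep$ follows from the others if $\ep^2\cM$ is bounded, or if $j_{0,0}^\ep$ also converges in $\dot B^{r+1}$. No relation between $b_0$, $j_{0,0}$ and $j^\ep_{1,0}$ is assumed.

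\begin{Theorem}\label{th:conv}
Let $\theta>0$ and $p^\ep\in\Pi_\theta$. Assume \eqref{eq:small} and \eqref{eq:data}. Let $U^*$ be the solution of the limit system $(S_{p^*})$ with data $(U_0,j_{0,0})$. Then
$$\|U^\ep-U^*\|_E\to0.$$
In particular,
\begin{gather*}
b^\ep\to b^*\ \hbox{ in }\ \cC_b(\R_+;\dot B^{\frac n2-1}_{2,1}\cap\dot B^{\frac n2}_{2,1}),\\
u^\ep\to u^*\ \hbox{ in }\ \cC_b(\R_+;\dot B^{\frac n2-1}_{2,1})\cap L^1(\R_+;\dot B^{\frac n2+1}_{2,1}).
\end{gather*}
Moreover, $\cL\cM j_1^\ep\to q^*:=F^*-\nabla\cH_{p^*}b^*$ in $L^1(\R_+;\dot B^r+\dot B^{r+1})$. If $\sigma^*<\infty$, then $j_0^\ep$ converges in $L^1(\R_+;\dot B^r+\dot B^{r+2})$ to the corresponding solution of \eqref{eq:lim}.
\end{Theorem}
\begin{proof}
\emph{1. The forces.} We claim that for each $k$, in $L^1(\R_+;L^2)$,
\begin{equation}\label{eq:block}
F^\ep_k\to F^*_k\qquad\hbox{and}\qquad(\cH_{p^\ep}-\cH_{p^*})b^*_k\to0.
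\end{equation}
If $\sigma^*<\infty$, this follows from \eqref{eq:Fbound}, \eqref{eq:dF} and \eqref{eq:dH}, since $b_k^*$ and $\d_tb_k^*$ lie in $L^1(\R_+;L^2)$. If $\sigma^*=\infty$, it follows from \eqref{eq:Fbound} and from $[H_{p^\ep}]_k\lesssim a_k^{-1/2}\to0$. By \eqref{eq:Fbound} and \eqref{eq:data}, the series $\sum_k2^{kr}\|F_k^\ep\|_{L^1(L^2)}$ converge uniformly in $\ep$. Hence $F^\ep\to F^*$ in $L^1(\R_+;\dot B^r)$.

\emph{2. Bounded times and frequencies.} Take $U=U^\ep$ and $U'=U^*$ in Lemma \ref{l:stab}. By \eqref{eq:contr}, \eqref{eq:block} and dominated convergence, $G\to0$ in $L^1_T(\dot B^r)$. Therefore
\begin{equation}\label{eq:local}
\|U_k^\ep-U_k^*\|_{L^\infty_T(L^2)}\to0\quad\hbox{for all }k\in\Z\hbox{ and }T<\infty.
\end{equation}

\emph{3. Extreme frequencies.} Choose integers $\bar k<K_1<K_2<\cdots$ such that, for all $\ep$,
$$\sum_{|k|\geq K_i}2^{kr}\bigl(X_k^\ep(0)+\|F_k^\ep\|_{L^1(L^2)}\bigr)\leq2^{-i}.$$
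Set $\omega_k:=1$ if $|k|<K_1$ and $\omega_k:=2^{i/2}$ if $K_i\leq|k|<K_{i+1}$. This is a weight, it tends to infinity with $|k|$, and $I^\ep_\omega$ is bounded. So \eqref{eq:unif} gives
\begin{equation}\label{eq:tailk}
\lim_{K\to\infty}\,\sup_\ep\sum_{|k|\geq K}2^{kr}E_k(U^\ep)=0.
\end{equation}

\emph{4. Large times.} Let $\chi(t):=\min(1,t/T)$, and let $U$ be $U^\ep$ or $U^*$. Then $\chi U$ solves \eqref{eq:L} on $\R_+$ with $v=u$, zero data and the sources
$$\chi f+\chi'b,\qquad\chi g+\chi'u+\tfrac1n\nabla\bigl(\cH_p(\chi b)-\chi\cH_pb\bigr).$$
The dominating measure in Lemma \ref{l:kernel} has mean at most $n$. Hence
$$\|\cH_p(\chi b_k)-\chi\cH_pb_k\|_{L^1(L^2)}\leq nT^{-1}\|b_k\|_{L^1(L^2)}.$$
The new terms therefore add to $\int N_k$ at most
$$CT^{-1}\int_0^\infty X_k\,dt\lesssim(\theta T)^{-1}(1+2^{-2k})E_k(U).$$
The other terms are bounded by $\chi$ times \eqref{eq:N}, and in each product we put $\chi$ on a factor $b$ or $u$. We also have $E_k(\chi U)\leq E_k(U)$. Proposition \ref{p:lin} thus gives
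$$
\|\chi U\|_E\lesssim\eta\|\chi U\|_E+\|\chi F\|_{L^1(\dot B^r)}+\sum_k\min\Bigl(1,\frac{1+2^{-2k}}{\theta T}\Bigr)2^{kr}E_k(U).
$$
The first term is absorbed. The other two tend to $0$ as $T\to\infty$, uniformly in $\ep$, by the first step and \eqref{eq:tailk}. Since $\chi=1$ on $[T,\infty)$, this fact, \eqref{eq:local} and \eqref{eq:tailk} prove the convergence in $E$.

\emph{5. The radiative unknowns.} By \eqref{eq:contr}, the operator $\nabla\cH_p$ maps the first component of $E$ into $L^1(\dot B^r+\dot B^{r+1})$, uniformly in $p$. The convergence of $q^\ep=F^\ep-\nabla\cH_{p^\ep}b^\ep$ then follows from \eqref{eq:block} and dominated convergence.

For $j_0^\ep$ we use \eqref{eq:j0}. Since $\sigma2^k[H_p]_k\lesssim\sqrt\sigma$, its last term tends to $0$ in $L^1(\dot B^r)$. Since $[(1+\tau_1s)H_p]_k\lesssim1$, the extreme frequencies of its first term are uniformly small in $L^1(\dot B^r+\dot B^{r+2})$. In a fixed block, the part that carries the factor $\tau_1s$ is bounded in $L^1(L^2)$ by
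$$C\tau_1\bigl(\|b^\ep_k(0)\|+\|\d_tb_k^\ep\|_{L^1(L^2)}+\|\ddk j^\ep_{0,0}\|\bigr)\to0.$$
The remaining part converges as in \eqref{eq:block}.
\end{proof}

\subsection{The rate of convergence}

\begin{Theorem}\label{th:rate}
Let $\theta>0$ and $p,p^*\in\Pi_\theta$, with $\tau_1^*=0$ and $\sigma^*<\infty$. Let $U$ solve \eqref{eq:rad} and $U^*$ solve the limit system, with the same $(U_0,j_{0,0})$. Assume \eqref{eq:small} for both, and that
$$M:=\|U_0\|_X+\|\nabla^2U_0\|_X+\|j_{0,0}\|_{r+1}+\|j_{0,0}\|_{r+3}<\infty.$$
Then, with a constant $C$ that also depends on $\theta$,
\begin{equation}\label{eq:rate}
\|U-U^*\|_E\leq Ce^{CM^2}\bigl(M|p-p^*|+\ep\|j_{1,0}\|_r\bigr).
\end{equation}
Both terms are sharp. For every such $p^*$, there are Schwartz data and $c>0$ such that $\|U-U^*\|_E\geq c|p-p^*|$ for all $p$ near $p^*$. There are also Schwartz data with $M=0$ such that $\|U-U^*\|_E\geq c\ep$ for all small $\ep$.
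\end{Theorem}
\begin{proof}
\emph{Upper bound.} We apply \eqref{eq:unif} to $U^*$ with $\omega_k=1+2^{2k}$. Using also the equation for $b^*$, we get
$$\|b^*\|_{L^2(\dot B^{r+2})}+\|b^*\|_{L^1(\dot B^{r+3})}+\|\d_tb^*\|_{L^1(\dot B^{r+1})}\leq C_\theta M.$$
Take $U'=U^*$ in \eqref{eq:diff}. By \eqref{eq:dH} and \eqref{eq:dF},
\begin{equation}\label{eq:G}
\|G\|_{L^1(\dot B^r)}\leq C_\theta\bigl(M|p-p^*|+\ep\|j_{1,0}\|_r\bigr).
\end{equation}
We apply Proposition \ref{p:lin} to $\delta U$. The convection term and the products in \eqref{eq:diff} are estimated as in \eqref{eq:N}, with one factor replaced by a difference. The only exception is the norm of $\delta u\cdot\nabla b^*$ in $\dot B^{r+1}$. We obtain
$$
\|\delta U\|_{E(T)}\lesssim\|G\|_{L^1(\dot B^r)}+\eta\|\delta U\|_{E(T)}+\int_0^T\|\delta u\|_{r+1}\|b^*\|_{r+2}\,dt.
$$
As $\|\delta u\|_{r+1}^2\leq\|\delta u\|_r\|\delta u\|_{r+2}$, Young's inequality leads to
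$$\|\delta U\|_{E(T)}\leq C\|G\|_{L^1(\dot B^r)}+C_\theta\int_0^T\|b^*\|_{r+2}^2\|\delta U\|_{E(t)}\,dt.$$
Gronwall's lemma gives \eqref{eq:rate}.

\emph{Lower bounds.} Let $\phi\neq0$ be a real Schwartz function with spectrum in a compact annulus $\cC$. Constants may now depend on $\phi$, $\theta$ and $p^*$. Take the Fourier-Laplace transform of the equation for $\delta u$ at $s\in\{1,2,3\}$. Every term that does not contain $G$ is controlled by $\|\delta U\|_E$, so that
\begin{equation}\label{eq:lower}
\|\wt G(s)\|_{L^2(\cC)}\lesssim\|\delta U\|_E+\|b\|_{L^\infty(\dot B^{r+1})}\|G\|_{L^1(\dot B^r)}.
\end{equation}

First take the data $(\alpha\phi,0,0,0)$ with $\alpha>0$ small. Then $F=F^*=0$ and $\wt G=i\xi(H_{p^*}-H_p)\wt b^*$. The nonlinear terms of $(S_{p^*})$ are $O(\alpha^2)$ in $L^1(\dot B^r)$, hence
$$
\wt b^*(s)=\frac{\alpha(s+\rho^2)\,\widehat\phi}{s^2+\rho^2(s+1+H_{p^*}/n)}+O(\alpha^2)\quad\hbox{in }L^2(\cC).
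$$
A quadratic polynomial is determined by three values. So \eqref{eq:res} shows that on $\cC$, for $p$ near $p^*$,
$$
\sum_{s=1}^3|H_{p^*}-H_p|\approx\tau_0\tau_1+|\tau-\tau_0^*|+|\sigma-\sigma^*|\approx|p-p^*|.
$$
The last equivalence is clear if $\tau_0^*=0$, and follows from $\tau_0\geq\tau_0^*/2$ otherwise. Now \eqref{eq:G} and \eqref{eq:lower} give $(c\alpha-C\alpha^2)|p-p^*|\lesssim\|\delta U\|_E$, and we fix $\alpha$ small.

Next take the data $(0,0,0,\phi)$, where $\phi$ is now a divergence-free vector field. Then $U^*=0$, $\|U\|_E\lesssim\ep$ and $\wt G=\ep\widehat\phi/(1+\tau_1s)$. So \eqref{eq:lower} gives $\ep\lesssim\|\delta U\|_E+\ep^2$.
\end{proof}

\begin{Remark}
For fixed data, the error in the equilibrium diffusion limit is $O\bigl(\ep+\ep/\cL+(\cL^2\cM)^{-1}\bigr)$. This is $O(\ep)$ in the second case of \eqref{eq:three}. In the Poisson regime with $\sigma=\sigma^*$, the error is $O(\ep/\cL)$. In the non-equilibrium regime with $(\tau_0,\sigma)=(\tau_0^*,\sigma^*)$ it is $O(\ep)$, and $O(\ep^2)$ if $j_{1,0}=O(\ep)$.
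\end{Remark}

\section{The threshold regime}\label{s:thr}

The smallness condition \eqref{eq:small} degenerates as $\theta\to0$. To reach the threshold we rely on the fourth order damping of Lemma \ref{l:low}. In dimension three it is too weak for a direct estimate of the quadratic terms, which we first have to put in divergence form. Recall that $L^1\hookrightarrow\dot B^{-n/2}_{2,\infty}$. We introduce the norm
\begin{multline*}
\cZ_\omega:=\sup_{k\leq\bar k}2^{-k\frac n2}\bigl(\|U_k\|_{L^\infty(L^2)}+2^{2k}\|U_k\|_{L^2(L^2)}\bigr)\\
+\sum_{k>\bar k}\omega_k2^{kr}\Bigl(\sup_tX_k+\int D_k\,dt\Bigr).
\end{multline*}

\begin{Theorem}\label{th:threshold}
Let $n\geq3$. There exist $\eta_0,C>0$, depending only on $n$, $\mu$ and the $k_i$, such that the following holds for all $p\in\Pi_0$. If the data of \eqref{eq:rad}, or of a limit system, satisfy
\begin{equation}\label{eq:small0}
\mathcal I_0:=\mathcal I+\|(U_0,Z,\ep j_{0,0},\ep j_{1,0})\|_{\dot B^{-n/2}_{2,\infty}}\leq\eta_0,
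\end{equation}
then there is a unique global solution with $U\in E(T)$ for all finite $T$. It satisfies $\cZ\leq C\mathcal I_0$ on $\R_+$. Under \eqref{eq:small0} and \eqref{eq:data}, with $p^\ep\in\Pi_0$, we have $U^\ep\to U^*$ in $E(T)$ for all finite $T$.
\end{Theorem}
\begin{proof}
We work on a time interval on which $\cZ\leq1$, and prove that
\begin{equation}\label{eq:Zboot}
\cZ\lesssim\mathcal I_0+\cZ^2.
\end{equation}
Since $n\geq3$, the definition of $\cZ$ and \eqref{eq:contr} show that the following norms are $O(\cZ)$:
\begin{gather*}
U\ \hbox{in }L^\infty(L^2),\qquad b\ \hbox{in }L^\infty(H^1)\cap\wt L^\infty(\dot B^{r+1}),\qquad(U,y)\ \hbox{in }\wt L^2(\dot B^1\cap\dot B^{r+1}),\\
(U,\nabla U)\ \hbox{in }\wt L^2(\dot B^{1/2}_{2,\infty}),\qquad\nabla^2u\ \hbox{in }(L^1+L^2)(L^2\cap\dot B^r).
\end{gather*}
By \eqref{eq:Fbound}, $F$ is $O(\mathcal I_0)$ in $\wt L^1(\dot B^{-n/2}_{2,\infty})\cap L^1(\dot B^r)$, hence in $L^1(L^2)$.

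\emph{1. High frequencies.} Let $\omega_k=1$ for $k\leq\bar k$. We integrate \eqref{eq:N} in time, treating the low frequencies of $u$ in its last term in $L^2(\dot B^{r+1})$. By Proposition \ref{p:lin}, the sum over $k>\bar k$ in $\cZ_\omega$ is at most
\begin{equation}\label{eq:Zhigh}
CI_\omega+C(\mathcal I_0+\cZ)\cZ_\omega.
\end{equation}

\emph{2. Negligible terms at low frequencies.} We write $z\equiv z'$ if
$$\sup_{k\leq\bar k}2^{-k\frac n2}\|z_k-z'_k\|_{L^1(L^2)}\lesssim\mathcal I_0+\cZ^2.$$
This relation is preserved by space derivatives and by $\cH_p$. There are two ways to check it.

(a) If $z$ is $O(\mathcal I_0+\cZ^2)$ in $L^1(L^1)$, then $z\equiv0$, by Bernstein's inequality.

(b) If $z$ and $z'$ are $O(\cZ)$ in $\wt L^2(\dot B^{1/2}_{2,\infty})$, then $\nabla(zz')\equiv0$. Indeed, Bony's decomposition gives
$$
\|\ddk(zz')\|_{L^1(L^2)}\lesssim\cZ^2\Bigl(2^{-\frac k2}\sum_{l\leq k+4}2^{l\frac{n-1}2}+2^{k\frac n2}\sum_{l\geq k-4}2^{-l}\Bigr)\lesssim2^{k(\frac n2-1)}\cZ^2.
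$$

We now view $(S_p)$ as \eqref{eq:L} with $v=0$, $f=-u\cdot\nabla b-k_1(b)\div u$ and $g$ given by \eqref{eq:g}. The above bounds show that
$$\|f\|_{L^1(\dot B^0)}+\|g\|_{L^1(L^2)}\lesssim\mathcal I_0+\cZ^2.$$
As $U\in L^\infty(L^2)$, rule (a) gives $bf\equiv0$, $uf\equiv0$ and $bg\equiv0$. For the same reason we may replace each $k_i(b)$ by $k_i'(0)b$, and $(1+k_4(b))F\equiv0$. Rule (b) gives $\nabla(b^2)\equiv0$, $\nabla(bu)\equiv0$ and $\div(u\otimes u)\equiv0$. Writing $b\,\d_i\d_lu=\d_i(b\,\d_lu)-\d_ib\,\d_lu$, we also get $b\cA u\equiv0$.

\emph{3. The radiative term.} We claim that $b\nabla y\equiv0$. We may assume that $\sigma<\infty$. Let $\Phi:=(1-\sigma\Delta)^{-1}b$. Then
$$b\nabla\Phi=\tfrac12\nabla\bigl(\Phi^2+\sigma|\nabla\Phi|^2\bigr)-\sigma\,\div(\nabla\Phi\otimes\nabla\Phi).$$
Since $\|\Phi_k\|$ and $\sqrt\sigma\|\nabla\Phi_k\|$ are at most $\|b_k\|$, rule (b) gives $b\nabla\Phi\equiv0$.

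Next we use \eqref{eq:res} with $p^*=(0,0,\sigma)$, together with $s\wt b=-\div\wt u+(\wt f+b_0)$. It gives $y-\Phi=Y^1+Y^2$, where
$$
\|Y^1_k\|_{L^2(L^2)}\lesssim\|\nabla u_k\|_{L^2(L^2)},\qquad
\|Y^2\|_{L^1(L^2)}\lesssim\|f\|_{L^1(\dot B^0)}+\|b_0\|_0\lesssim\mathcal I_0+\cZ^2.
$$
We write $b\nabla Y^i=\nabla(bY^i)-Y^i\nabla b$. Rule (b) applies to $\nabla(bY^1)$, and rule (a) to $Y^1\nabla b$, $bY^2$ and $Y^2\nabla b$. This proves the claim.

\emph{4. A change of unknowns.} Let $\lambda:=(1-k_1'(0))/2$. By the last two steps and the equations,
$$
f\equiv2\lambda b\,\div u,\qquad g\equiv u\,\div u,\qquad\d_t(b^2)\equiv-2b\,\div u,\qquad\d_t(bu)\equiv-u\,\div u.
$$
Hence $U^\flat:=(b+\lambda b^2,\,u+bu)$ solves \eqref{eq:L} with $v=0$ and with sources that are $\equiv0$. (To second order, these unknowns are the density perturbation and the momentum.) Since $\|b_0U_0\|_{L^1}\lesssim\mathcal I_0^2$, Proposition \ref{p:lin} bounds the low frequency part of the norm of $U^\flat$ by $C(\mathcal I_0+\cZ^2)$. By Bernstein's inequality, that of $U^\flat-U$ is bounded by
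$$C\|bU\|_{L^\infty(L^1)}+C\|\nabla(bU)\|_{L^2(L^1)}\lesssim\cZ^2.$$
Together with \eqref{eq:Zhigh}, this proves \eqref{eq:Zboot}.

\emph{5. Conclusion.} The argument applies to the approximate solutions $U^N$, with $f$, $g$ and $U^\flat$ replaced by their images under $\cJ_N$. Indeed, the only new products are $U\cJ_Nf$ and $b\cJ_Ng$, and rule (a) covers them. For $U^N$, the norm $\cZ$ is continuous with respect to the final time. A bootstrap thus gives $\cZ\leq C\mathcal I_0$ on $\R_+$, and then \eqref{eq:Zhigh} gives $\cZ_\omega\lesssim\mathcal I_0+I_\omega$. Existence and uniqueness follow as in Theorem \ref{th:exist}.

As for convergence, the first two steps of the proof of Theorem \ref{th:conv} apply on $[0,T]$ and give \eqref{eq:local}. Very low frequencies are uniformly small in $E(T)$ by the bound on $\cZ$. So are very high frequencies, by the bound on $\cZ_\omega$, where $\omega$ is the weight of that proof for $k\geq0$ and equals $1$ for $k<0$.
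\end{proof}

\appendix
\section{Estimates for a damped oscillator}

We prove Lemma \ref{l:kernel}. There is nothing to do if $\sigma=\infty$. The kernel of $H_p$ is $a^{-1}\delta_0$ if $\tau_0=0$, and $\tau_0^{-1}e^{-at/\tau_0}$ if $\tau_1=0<\tau_0$. In both cases $\tau_0sH_p=1-aH_p$, and all the assertions are clear.

Suppose now that $P:=\tau_0\tau_1>0$. The kernel $h$ solves
$$Ph''+\tau h'+ah=0,\qquad h(0)=0,\qquad h'(0)=1/P,$$
and $sH_p$ is the Laplace transform of $h'$.

\subsection{Domination}
We have
$$h(t)=\frac1Pe^{-\frac{\tau t}{2P}}\,\frac{\sinh\kappa t}\kappa,\qquad\kappa^2=\frac{\tau^2-4aP}{4P^2}.$$
Let $\kappa_1:=(\tau_0-\tau_1)/(2P)$, which is the value of $\kappa$ for $a=1$. Since $\kappa^2\leq\kappa_1^2$, we have $|\sinh(\kappa t)/\kappa|\leq\sinh(\kappa_1t)/\kappa_1$, whether $\kappa$ is real or imaginary. So $|h|$ is bounded by the kernel for $a=1$. That kernel is the convolution of two exponential probability densities with means $\tau_0$ and $\tau_1$.

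\subsection{Refined bounds}
We claim that
\begin{equation}\label{eq:h}
|h|\lesssim\frac1\tau e^{-at/\tau}+\frac1{\sqrt{aP}}e^{-ct/\tau_1},\qquad
\tau_0|h'|\lesssim\frac a\tau e^{-at/\tau}+\frac1{\tau_1}e^{-ct/\tau_1}.
\end{equation}
If $8aP\leq\tau^2$, then $h=(e^{-\lambda_-t}-e^{-\lambda_+t})/\sqrt{\tau^2-4aP}$, with $\lambda_-\in[a/\tau,2a/\tau]$ and $\lambda_+\in[1/(2\tau_1),2/\tau_1]$. The denominator is comparable to $\tau$, so \eqref{eq:h} holds.

If $\beta:=aP/\tau^2\geq1/8$, we use the time variable $\tau t/P\geq t/\tau_1$ and denote the corresponding derivative by a dot. Then $\ddot h+\dot h+\beta h=0$ and $\dot h(0)=1/\tau$. The function
$$\tfrac12\dot h^2+\tfrac12(\dot h+h)^2+\beta h^2$$
is equivalent to $\dot h^2+\beta h^2$, and its derivative equals $-(\dot h^2+\beta h^2)$. Hence $|\dot h|+\sqrt\beta\,|h|\lesssim\tau^{-1}e^{-ct/\tau_1}$, which again gives \eqref{eq:h}.

On the $k$-th annulus, $a$ is comparable to $a_k$. Taking the supremum of \eqref{eq:h} over that annulus and integrating in time completes the proof. \qed

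\end{document}
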